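\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\def\R{{\mathbb R}}
\def\Rn{{{\mathbb R}^n}}
\def\Zn{{{\mathbb Z}^n}}
\def\Scal{\mathcal{S}}
\def\jp#1{{\langle{#1}\rangle}}

\title[Weighted Sobolev estimates by separation of variables]
{Weighted Sobolev estimates for Fourier integral operators
by separation of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we give a short proof of the theorem of Ruzhansky and
Sugimoto on the global boundedness of Fourier integral operators in
weighted Sobolev spaces over $L^2$. It combines a Bessel inequality
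with one explicit formula separating the variables of the amplitude,
and it needs neither a symbolic calculus nor the Cotlar--Stein lemma.
The two cases of the theorem are proved together, and the decay
assumption on the phase in the second case is removed.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with Fourier integral operators on $\Rn$ whose
phases may have unbounded second order derivatives. Such operators
occur as canonical transforms in smoothing problems for dispersive
equations, where one has to control both the regularity and the decay
of the functions on which they act.

Global $L^2$ estimates for pseudo-differential operators with bounded
derivatives of the symbol go back to Calder\'on and Vaillancourt
\cite{CV}. For Fourier integral operators they were obtained by
Kumano-go \cite{Ku}, Asada and Fujiwara \cite{AF}, and Boulkhemair
\cite{Bo}, and in the SG classes by Coriasco \cite{Cor}. Ruzhansky and
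Sugimoto \cite{RS1} proved weighted $L^2$ estimates which allow
unbounded second order derivatives of the phase in frequency and
require decay of the derivatives of the amplitude in only one
variable. In \cite[Theorem 3.5]{RS2} they extended these estimates to
all weighted Sobolev spaces. This is the theorem that we will reprove.

The operators in question have the form
\begin{equation}\label{eq:T}
Tu(x)=(2\pi)^{-n}\int_\Rn\left(\int_\Rn
e^{i(\phi(x,\xi)-y\cdot\xi)}a(x,y,\xi)u(y)\,dy\right)d\xi,
\quad u\in\Scal(\Rn),
\end{equation}
where $\phi$ is real-valued and every derivative of $a$ is
$O(\jp{x}^{m_1}\jp{y}^{m_2}\jp{\xi}^{m_3})$. Integration by parts in
$y$ shows that the inner integral is $O(\jp{x}^{m_1}\jp{\xi}^{-N})$ for
all $N$. This bound remains true, uniformly in $0<\epsilon\leq1$, if
$a$ is multiplied by a cut-off $\gamma(\epsilon y,\epsilon\xi)$. Hence
\eqref{eq:T} agrees with the regularised integral used in \cite{RS2}.

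The proof in \cite{RS2}, which is the only one known to us, first
constructs a calculus for the compositions of $T$ with
pseudo-differential operators, with asymptotic expansions and
remainder estimates. The calculus reduces the problem to two theorems
of \cite{RS1}, which in turn rest on the Cotlar--Stein lemma. We will
use none of these results, and we do not reprove the calculus, which
has other applications. Instead, we write $T$ as an absolutely
convergent superposition of products of weights and two operators of
the type
\begin{equation}\label{eq:I}
I_{\phi,b}f(x)=\int_\Rn e^{i\phi(x,\xi)}b(x,\xi)f(\xi)\,d\xi.
\end{equation}
We then show that such an operator exchanges regularity and decay
exactly as the Fourier transform does. Apart from Schur's test and
elementary Fourier analysis, we only need Hadamard's global inverse
function theorem and interpolation of weighted $L^2$ spaces. Both are
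stated where they are used.

Several ideas in the proof have earlier sources. Separation of
variables in a symbol by Fourier expansion is a method of Coifman and
Meyer \cite{CM}. The closest argument to ours is the proof of
\cite[Theorem 3.1]{RS1}, where it is applied on dyadic shells in the
region $\jp{x}\sim\jp{y}$, the remaining region being handled by the
Cotlar--Stein lemma. Factorisation into two simpler operators appears
in \cite[Theorem 2.2]{RS1}. Fourier inversion in the logarithm of a
quotient is familiar from the theory of Schur multipliers, see Potapov
and Sukochev \cite{PS}. Our estimate of \eqref{eq:I} by the
Cauchy--Schwarz inequality in phase space follows the pattern of
Hwang's proof \cite{Hw} of the Calder\'on--Vaillancourt theorem, and the
splitting of the phase in it is the one used for numerical purposes by
Cand\`es, Demanet and Ying \cite{CDY}. For phases with bounded second
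order derivatives, a related approach by Gabor frames is due to
Cordero, Nicola and Rodino \cite{CNR}.

In Section 2 we will separate the variables $x$ and $y$ in the
amplitude. In Section 3 we will estimate operators \eqref{eq:I}. In
Section 4 these two results are combined to give Theorem
\ref{th:main}, and the theorem of \cite{RS2} is recovered as Corollary
\ref{cor:RS}.

We write $\jp{x}=(1+|x|^2)^{1/2}$. By $C_b^\infty$ we denote the space
of smooth functions with bounded derivatives of all orders $\geq0$, and
we set $|b|_M=\max_{|\alpha|\leq M}\sup|\partial^\alpha b|$. The letters
$C$ and $c$ stand for positive constants which may change from line to
line. Statements in \cite{RS1} and \cite{RS2} are numbered as in the
arXiv versions.

\section{Separation of variables in the amplitude}

In this section we will represent an amplitude as an integral of
products $b(x,\xi)c(y,\xi)$. The idea is to take a Fourier transform in
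the variables $\log\jp{y}$ and $y/\jp{y}$. To make it converge we first
divide by $\jp{x}/\jp{y}+\jp{y}/\jp{x}$. In Section 4 this factor will
merely shift the index of a weight by $\pm1$.

\begin{lemma}[Separation of variables]\label{l:sep}
Let $a\in C^\infty(\R^{3n})$ satisfy either
\[
|\partial_x^\alpha\partial_y^\beta\partial_\xi^\gamma a(x,y,\xi)|
\leq C_{\alpha\beta\gamma}\jp{y}^{-|\beta|}
\quad\textrm{for all }\alpha,\beta,\gamma,
\]
or the same estimates with $\jp{x}^{-|\alpha|}$ in place of
$\jp{y}^{-|\beta|}$. Then there are functions
$b_\omega,c_\omega\in C_b^\infty(\R^{2n})$, depending continuously on
$\omega\in\R^{1+n}$ at each point, such that
\begin{equation}\label{eq:sep}
a(x,y,\xi)=\left(\frac{\jp{x}}{\jp{y}}+\frac{\jp{y}}{\jp{x}}\right)
\int_{\R^{1+n}}b_\omega(x,\xi)\,c_\omega(y,\xi)\,d\omega
\end{equation}
and
\begin{equation}\label{eq:sepest}
|b_\omega|_M\,|c_\omega|_M\leq C_M\jp{\omega}^{-n-2}
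\quad\textrm{for all }M.
\end{equation}
\end{lemma}

\begin{proof}
The conclusion is symmetric in $x$ and $y$, so we may assume the first
set of estimates. Take $\kappa\in C_0^\infty((1/2,2))$ with
$\kappa(1)=1$, and for $(r,z)\in\R\times\Rn$ define
\[
F(x,\xi,r,z)=\frac{\kappa(e^{-2r}+|z|^2)\,a(x,e^rz,\xi)}
{2\cosh(r-\log\jp{x})}.
\]
On the support of the cut-off we have $e^{-2r}\leq2$ and $|z|^2\leq2$,
so all derivatives of the cut-off are bounded. There we also have
\[
\jp{e^rz}^2=e^{2r}(e^{-2r}+|z|^2)\geq e^{2r}/2.
\]
Any derivative of $a(x,e^rz,\xi)$ with respect to $(x,\xi,r,z)$ is a
linear combination of terms
$z^\delta e^{|\beta|r}
(\partial_x^\alpha\partial_y^\beta\partial_\xi^\gamma a)(x,e^rz,\xi)$,
and is therefore bounded on this support. Finally, $1/\cosh r$ and its
derivatives are $O(e^{-|r|})$, and $\nabla\log\jp{x}\in C_b^\infty$.
Thus $F$ and each of its derivatives are $O(e^{-|r-\log\jp{x}|})$ and
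vanish for $|z|>2$. In particular, their $L^1$ norms in $(r,z)$ are
bounded uniformly in $(x,\xi)$.

For $\omega=(\tau,\zeta)\in\R\times\Rn$ we now set
\begin{align*}
b_\omega(x,\xi)&=(2\pi)^{-n-1}\iint
e^{-i(\tau r+\zeta\cdot z)}F(x,\xi,r,z)\,dr\,dz,\\
c_\omega(y,\xi)&=\exp\bigl(i\tau\log\jp{y}+i\zeta\cdot y/\jp{y}\bigr).
\end{align*}
Integration by parts gives $|b_\omega|_M\leq C_{MN}\jp{\omega}^{-N}$ for
all $N$, while $|c_\omega|_M\leq C_M\jp{\omega}^M$. This proves
\eqref{eq:sepest}. At the point $r=\log\jp{y}$, $z=y/\jp{y}$ we have
\[
e^{-2r}+|z|^2=1,\qquad e^rz=y,\qquad
2\cosh(r-\log\jp{x})=\frac{\jp{x}}{\jp{y}}+\frac{\jp{y}}{\jp{x}},
\]
so \eqref{eq:sep} is the Fourier inversion formula for $F$ at this
point.
\end{proof}

\section{Estimates for oscillatory integral operators}

For $s,t\in\R$, let $H^{s,t}$ be the space of $u\in\Scal'(\Rn)$ for
which
\[
\|u\|_{s,t}=\|\jp{x}^su\|_{H^t}=\|\jp{D}^t\jp{x}^su\|_{L^2}<\infty.
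\]
The opposite order of the two factors gives the same space, see Remark
\ref{rem:order}. Multiplication by $\jp{x}^m$ is an isometry of
$H^{s,t}$ onto $H^{s-m,t}$. Consequently, as for the usual Sobolev
spaces, $\Scal$ is dense in $H^{s,t}$, and $H^{-s,-t}$ is its dual under
the pairing $\int uv\,dx$.

\begin{defn}
A real-valued function $\phi\in C^\infty(\Rn\times\Rn)$ will be called
an \emph{admissible phase} if, for all $|\alpha|,|\beta|\geq1$ and all
$x,\xi\in\Rn$,
\begin{gather}
|\det\partial_x\partial_\xi\phi|\geq C_0>0,\qquad
|\partial_x^\alpha\partial_\xi^\beta\phi|\leq C_{\alpha\beta},\qquad
|\partial_x^\alpha\phi|\leq C_\alpha\jp{\xi},\label{eq:ph1}\\
|\partial_\xi^\beta\phi|\leq C_\beta\jp{x}.\label{eq:ph2}
\end{gather}
\end{defn}

This class is invariant under the exchange of $x$ and $\xi$, and it
contains $\pm x\cdot\xi$.

Hadamard's theorem (see \cite[Chapter I]{Sch}) says that a $C^1$ map of
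$\Rn$ into itself whose Jacobian matrix is invertible, with inverse of
norm at most $K$ everywhere, is a diffeomorphism of $\Rn$. Its inverse is
then $K$--Lipschitz. By \eqref{eq:ph1} and Cramer's rule this applies
to $\nabla_x\phi(x,\cdot)$, with $K$ independent of $x$, so that
\begin{equation}\label{eq:had}
|\nabla_x\phi(x,\xi)-\nabla_x\phi(x,\eta)|\geq c|\xi-\eta|
\quad\textrm{for all }x,\xi,\eta\in\Rn.
\end{equation}

Let $Q_j=j+[-2,2]^n$ for $j\in\Zn$. We will consider families
$h=(h_{jk})_{j,k\in\Zn}$ of smooth functions such that $h_{jk}$ is
supported in $Q_j$ and $|h|_M:=\sup_{j,k}|h_{jk}|_M<\infty$ for all
$M$. For such a family we define
\[
B_hg(j,k)=\int_\Rn e^{i\phi(x,k)}h_{jk}(x)g(x)\,dx.
\]

\begin{lemma}[Bessel inequality]\label{l:bessel}
Let $\phi$ be admissible and let $s,t\in\R$. Then there are $C$ and $M$
such that for all families $h$ as above and all $g\in\Scal$ we have
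\begin{equation}\label{eq:bessel}
\sum_{j,k\in\Zn}\jp{j}^{2s}\jp{k}^{2t}|B_hg(j,k)|^2
\leq C|h|_M^2\|g\|_{s,t}^2.
\end{equation}
\end{lemma}

\begin{proof}
Replacing $h_{jk}$ by $\jp{j}^s\jp{x}^{-s}h_{jk}$ and $g$ by
$\jp{x}^sg$, we may assume that $s=0$. We will integrate by parts with
the two phases
\[
\Phi=\phi(\cdot,k)\quad\textrm{and}\quad
\Phi=\phi(\cdot,k)-\phi(\cdot,k'),
\]
for which we set $\lambda=\jp{k}$ and $\lambda=\jp{k-k'}$,
respectively. In both cases
\[
\jp{\nabla\Phi}\geq c\lambda,\qquad
|\partial^\alpha\Phi|\leq C_\alpha\lambda\quad(|\alpha|\geq1).
\]
Indeed, the upper bounds follow from \eqref{eq:ph1} and the mean value
theorem. The lower bounds follow from \eqref{eq:had}, where in the
first case we take $\eta=0$ and use $|\nabla_x\phi(x,0)|\leq C$. Hence
$w=\lambda^{-2}(\jp{\nabla\Phi}^2-i\Delta\Phi)$ and $1/w$ are bounded in
$C_b^\infty$, uniformly in $k,k'$. Since
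$(1-\Delta)e^{i\Phi}=\lambda^2we^{i\Phi}$, we have
\begin{equation}\label{eq:parts}
\int e^{i\Phi}v\,dx=\lambda^{-2}\int e^{i\Phi}(1-\Delta)(v/w)\,dx,
\quad v\in C_0^\infty(\Rn).
\end{equation}

1. Estimate for $t=0$. Let $e_{jk}=e^{i\phi(\cdot,k)}h_{jk}$. The inner
product of $e_{jk}$ and $e_{j'k'}$ vanishes unless $Q_j$ meets
$Q_{j'}$. Applying \eqref{eq:parts} $n$ times with the second phase, we
get
\[
|(e_{jk},e_{j'k'})_{L^2}|\leq C|h|_{2n}^2\jp{k-k'}^{-2n}.
\]
So the absolute row sums of this Hermitian matrix are at most
$C|h|_{2n}^2$. By Schur's test,
$\|\sum\gamma_{jk}e_{jk}\|_{L^2}^2\leq C|h|_{2n}^2\sum|\gamma_{jk}|^2$
for finitely supported sequences $\gamma$, and this is the dual form of
\eqref{eq:bessel}.

2. Estimate for even $t$. Formula \eqref{eq:parts} with the first phase
and $v=h_{jk}g$ gives
\[
B_hg=\jp{k}^{-2}\sum_{|\alpha|\leq2}B_{h^\alpha}(\partial^\alpha g),
\]
with families satisfying $|h^\alpha|_M\leq C_M|h|_{M+2}$. Thus
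\eqref{eq:bessel} for $t$ implies \eqref{eq:bessel} for $t+2$. In the
other direction, we have
$(1-\Delta)e_{jk}=\jp{k}^2e^{i\phi(\cdot,k)}h'_{jk}$ with
$|h'|_M\leq C_M|h|_{M+2}$, so that
\[
B_hg=\jp{k}^2B_{h'}\bigl((1-\Delta)^{-1}g\bigr).
\]
Thus \eqref{eq:bessel} for $t$ also implies \eqref{eq:bessel} for $t-2$.

3. Estimate for all $t$. By Stein and Weiss \cite{SW}, a linear operator
which is bounded from $L^2(v_\nu)$ to $L^2(w_\nu)$ with norm at most $A$
for $\nu=0,1$, is bounded from $L^2(v_0^{1-\theta}v_1^\theta)$ to
$L^2(w_0^{1-\theta}w_1^\theta)$ with norm at most $A$ for
$0<\theta<1$. We apply this to $\widehat g\mapsto B_hg$, with weights
$\jp{\xi}^{2t}$ on $\Rn$ and $\jp{k}^{2t}$ on $\Zn\times\Zn$, between
consecutive even values of $t$.
\end{proof}

Now we will use this lemma twice, once in each variable. The case
$s=t=0$ of the following theorem is known, see
\cite[Theorem 2.1]{RS1}.

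\begin{theorem}\label{th:osc}
Let $\phi$ be admissible and let $s,t\in\R$. Then there are $C$ and $M$
such that the operator \eqref{eq:I} satisfies
\[
\|I_{\phi,b}f\|_{s,t}\leq C|b|_M\|f\|_{t,s}
\]
for all $b\in C_b^\infty(\R^{2n})$ and all $f\in\Scal$.
\end{theorem}

\begin{proof}
For $j,k\in\Zn$ let
\begin{align*}
r_{jk}(x,\xi)&=\phi(x,\xi)-\phi(x,k)-\phi(j,\xi)+\phi(j,k)\\
&=\int_0^1\!\!\int_0^1(x-j)\cdot(\partial_x\partial_\xi\phi)
\bigl(j+\sigma(x-j),k+\rho(\xi-k)\bigr)(\xi-k)\,d\sigma\,d\rho.
\end{align*}
By \eqref{eq:ph1}, each derivative of $r_{jk}$ is bounded on
$Q_j\times Q_k$, uniformly in $j,k$. Take $\chi\in C_0^\infty((-1,1)^n)$
with $\sum_j\chi(x-j)=1$. Then
\[
e^{i\phi(x,\xi)}b(x,\xi)=\sum_{j,k}
e^{i\phi(x,k)}e^{i\phi(j,\xi)}b_{jk}(x,\xi),
\]
where $b_{jk}=e^{i(r_{jk}-\phi(j,k))}\chi(x-j)\chi(\xi-k)b$ satisfies
$|b_{jk}|_M\leq C_M|b|_M$.

Let $\widetilde\chi\in C_0^\infty((-2,2)^n)$ be equal to $1$ on
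$[-1,1]^n$. Expanding $b_{jk}$ in a Fourier series in $\xi$ on the cube
$k+[-\pi,\pi]^n$, we obtain
\[
b_{jk}(x,\xi)=\sum_{q\in\Zn}h^q_{jk}(x)\,
e^{iq\cdot\xi}\widetilde\chi(\xi-k),\qquad
|h^q|_M\leq C_{MN}\jp{q}^{-N}|b|_{M+N},
\]
with $h^q_{jk}$ supported in $Q_j$. For $f,g\in\Scal$ it follows that
\[
\int g\,I_{\phi,b}f\,dx=\sum_q\sum_{j,k}G^q_{jk}F^q_{jk},
\]
where the series converges absolutely, $G^q_{jk}=B_{h^q}g(j,k)$, and
\[
F^q_{jk}=\int e^{i\phi(j,\xi)}e^{iq\cdot\xi}
\widetilde\chi(\xi-k)f(\xi)\,d\xi.
\]
We apply Lemma \ref{l:bessel} to $G^q$ with indices $(-s,-t)$. We also
apply it to $F^q$ with indices $(t,s)$, exchanging the roles of $x$ and
$\xi$, and of $j$ and $k$. For some $M$ and all $N$ this gives
\begin{align*}
\sum_{j,k}\jp{j}^{-2s}\jp{k}^{-2t}|G^q_{jk}|^2
&\leq C_N\jp{q}^{-2N}|b|_{M+N}^2\|g\|_{-s,-t}^2,\\
\sum_{j,k}\jp{j}^{2s}\jp{k}^{2t}|F^q_{jk}|^2
&\leq C\jp{q}^{2M}\|f\|_{t,s}^2.
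\end{align*}
With $N=M+n+1$, the Cauchy--Schwarz inequality in $(j,k)$ and summation
in $q$ yield
\[
\left|\int g\,I_{\phi,b}f\,dx\right|
\leq C|b|_{2M+n+1}\|f\|_{t,s}\|g\|_{-s,-t}.
\]
The theorem follows by duality.
\end{proof}

\begin{rem}\label{rem:order}
Taking $\phi=\pm x\cdot\xi$ and $b=1$, we see that the Fourier transform
is an isomorphism of $H^{s,t}$ onto $H^{t,s}$. By Plancherel's theorem
$\|\widehat u\|_{t,s}=(2\pi)^{n/2}\|\jp{x}^s\jp{D}^tu\|_{L^2}$, and the
last norm is the one used to define $H^{s,t}$ in \cite{RS2}. The two
definitions are therefore equivalent.
\end{rem}

\section{Weighted Sobolev estimates for Fourier integral operators}

We now return to operators \eqref{eq:T}. Estimates will be proved on
$\Scal$ and extended by density. Since convergence in $H^{s_1,s_2}$
implies convergence in $\Scal'$, this is consistent with the continuous
extension of $T$ to $\Scal'$.

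\begin{theorem}\label{th:main}
Let $T$ be defined by \eqref{eq:T} with an admissible phase $\phi$ and
an amplitude $a\in C^\infty(\R^{3n})$. Let $m_1,m_2,m_3\in\R$, and assume
that one of the following conditions holds:
\begin{itemize}
\item[(1)] for all $\alpha,\beta,\gamma$ and all $x,y,\xi\in\Rn$,
\[
|\partial_x^\alpha\partial_y^\beta\partial_\xi^\gamma a(x,y,\xi)|
\leq C_{\alpha\beta\gamma}
\jp{x}^{m_1}\jp{y}^{m_2-|\beta|}\jp{\xi}^{m_3};
\]
\item[(2)] for all $\alpha,\beta,\gamma$ and all $x,y,\xi\in\Rn$,
\[
|\partial_x^\alpha\partial_y^\beta\partial_\xi^\gamma a(x,y,\xi)|
\leq C_{\alpha\beta\gamma}
\jp{x}^{m_1-|\alpha|}\jp{y}^{m_2}\jp{\xi}^{m_3}.
\]
\end{itemize}
Then for all $s_1,s_2\in\R$ the operator $T$ is bounded from
$H^{s_1,s_2}$ to $H^{s_1-m_1-m_2,\,s_2-m_3}$.
\end{theorem}

\begin{proof}
In either case Lemma \ref{l:sep} applies to
$\jp{x}^{-m_1}\jp{y}^{-m_2}\jp{\xi}^{-m_3}a$. Let $b_\omega$, $c_\omega$
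be the resulting functions, and set
\[
I_\omega=I_{\phi,b_\omega},\qquad
J_\omega v(\xi)=\int e^{-iy\cdot\xi}c_\omega(y,\xi)v(y)\,dy.
\]
Integration by parts shows that $J_\omega$ maps $\Scal$ into $\Scal$,
with $|J_\omega v(\xi)|\leq C_{N,v}|c_\omega|_N\jp{\xi}^{-N}$ for all
$N$. By this bound and \eqref{eq:sepest}, after inserting
\eqref{eq:sep} into \eqref{eq:T} we may exchange the integral in
$\omega$ first with that in $y$ and then with that in $\xi$. For
$u\in\Scal$ we obtain
\begin{equation}\label{eq:factor}
Tu=(2\pi)^{-n}\sum_\pm\int_{\R^{1+n}}
\jp{x}^{m_1\pm1}\,I_\omega\,\jp{\xi}^{m_3}\,J_\omega\,
\jp{y}^{m_2\mp1}u\,d\omega,
\end{equation}
where the integral converges absolutely, also after pairing with a
Schwartz function.

Theorem \ref{th:osc} applies to $I_\omega$, and also to $J_\omega$,
since the phase $-y\cdot\xi$ is admissible. With $\sigma=s_1-m_2\pm1$,
the five factors in \eqref{eq:factor} act as follows:
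\begin{multline*}
H^{s_1,s_2}\xrightarrow{\ \jp{y}^{m_2\mp1}\ }H^{\sigma,s_2}
\xrightarrow{\ J_\omega\ }H^{s_2,\sigma}
\xrightarrow{\ \jp{\xi}^{m_3}\ }H^{s_2-m_3,\sigma}\\
\xrightarrow{\ I_\omega\ }H^{\sigma,s_2-m_3}
\xrightarrow{\ \jp{x}^{m_1\pm1}\ }H^{s_1-m_1-m_2,\,s_2-m_3}.
\end{multline*}
The three weights are isometries, so for some $M$ the composition has
norm at most $C|b_\omega|_M|c_\omega|_M\leq C\jp{\omega}^{-n-2}$. This is
integrable over $\R^{1+n}$, and the proof is complete.
\end{proof}

It remains to check that the hypotheses of \cite[Theorem 3.5]{RS2} are
a special case of ours.

\begin{cor}[Ruzhansky and Sugimoto]\label{cor:RS}
Let $T$ be defined by \eqref{eq:T}, where $\phi$ is smooth, real-valued
and satisfies \eqref{eq:ph1}. Assume one of the following:
\begin{itemize}
\item[(i)] $a$ satisfies condition {\rm(1)} of Theorem \ref{th:main},
and for each $|\beta|\geq1$ there is a point $x_\beta$ such that
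$|\partial_\xi^\beta\phi(x_\beta,\xi)|\leq C_\beta$ for all $\xi$;
\item[(ii)] $a$ satisfies condition {\rm(2)} of Theorem \ref{th:main},
and for all $\alpha$ and all $|\beta|\geq1$,
\[
|\partial_x^\alpha\phi|\leq C_\alpha\jp{x}^{1-|\alpha|}\jp{\xi},\qquad
|\partial_x^\alpha\partial_\xi^\beta\phi|
\leq C_{\alpha\beta}\jp{x}^{1-|\alpha|}.
\]
\end{itemize}
Then $T\colon H^{s_1,s_2}\to H^{s_1-m_1-m_2,\,s_2-m_3}$ is bounded for
all $s_1,s_2\in\R$.
\end{cor}

\begin{proof}
We only have to verify \eqref{eq:ph2}. In case (i), the mean value
theorem and \eqref{eq:ph1} give
$|\partial_\xi^\beta\phi(x,\xi)|\leq C_\beta+C|x-x_\beta|
\leq C'_\beta\jp{x}$. In case (ii), it is the last assumption with
$\alpha=0$.
\end{proof}

We note that the decay of the derivatives of the phase required in (ii)
was not used. For example, for $n=1$ Theorem \ref{th:main} allows
amplitudes of type (2) with the phase
$\phi(x,\xi)=x\xi+\frac12\sin x\sin\xi$, for which (ii) fails.

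\end{document}
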